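\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newcommand{\R}{{\bf R}}
\newcommand{\ce}{{\cal E}}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\osc}{osc}

\title{\bf Continuity for infinitely degenerate\\ elliptic operators of Gru\v{s}in type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a divergence form operator on $L_2(\R^n\times\R^m)$, $n\geq2$, with real symmetric measurable coefficients, whose form is equivalent to that of
\[
H_f=-\nabla_x^2-f(|x|)^2\,\nabla_y^2 .
\]
The function $f$ is bounded, continuous, non-decreasing and positive away from zero. It may vanish arbitrarily fast at zero, so volume doubling is not available.

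We prove that weak solutions are always locally bounded, and that they are continuous for every such $H$ if and only if
\[
\int_0^1\Big(\frac{1}{rf(r)}\int_0^rf\Big)^p\,\frac{dr}{r}=\infty\qquad\mbox{for all }p\geq1 .
\]
If $\int_0^1r\,|\log f(r)|\,dr<\infty$, the heat kernels are bounded and the same condition characterizes their continuity.

We also treat operators of Kusuoka--Stroock type. They can have bounded discontinuous solutions when $f(r)=\exp(-r^{-\sigma})$, for every $\sigma>0$, but all solutions are continuous when $f(r)\geq r^{o(\log\log 1/r)}$. The proofs use decay estimates in tubes, a Harnack inequality on thin shells and an explicit barrier.
\end{abstract}

\section{Introduction}\label{S1}

The purpose of this paper is to find where the continuity theorem of De Giorgi and Nash stops being true for degenerate operators
\[
H=-\sum_{i,j=1}^d\partial_i\,c_{ij}\,\partial_j
\]
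of Gru\v{s}in type. Write $\R^d=\R^n\times\R^k\times\R^m$, where $n,m\geq1$ and $k\geq0$, and denote its points by $\xi=(x,z,y)$. The matrix $C=(c_{ij})$ is real, symmetric and measurable, and
\begin{equation}\label{e1.1}
\Lambda^{-1}C_f\leq C\leq\Lambda\,C_f,\qquad C_f=I_n\oplus I_k\oplus f(|x|)^2I_m ,
\end{equation}
for some $\Lambda\geq1$. We abbreviate this to $C\sim C_f$. Throughout, $f\colon[0,\infty)\to[0,\infty)$ is bounded, continuous and non-decreasing, and $f(r)>0$ for $r>0$. Thus $H$ is modelled on
\[
H_f=-\nabla_x^2-\nabla_z^2-f(|x|)^2\,\nabla_y^2 .
\]
We call $H$ a Gru\v{s}in operator if $k=0$ and a Kusuoka--Stroock operator if $k\geq1$.

The degeneracy will be measured by the arithmetic and geometric means
\[
A(r)=\int_0^1\frac{f(\lambda r)}{f(r)}\,d\lambda,\qquad
G(r)=\exp\int_0^1\log\frac{f(\lambda r)}{f(r)}\,d\lambda .
\]
They satisfy $0\leq G\leq A\leq1$, and they are constant when $f$ is a power.

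Weak solutions for Gru\v{s}in operators turn out to be locally bounded however fast $f$ vanishes. Continuity is more delicate. The main result, Theorem~\ref{tmain}, states that \emph{for $k=0$ and $n\geq2$ all weak solutions of all operators with $C\sim C_f$ are continuous if and only if}
\begin{equation}\label{ecrit}
\int_0^1A(r)^p\,\frac{dr}{r}=\infty\qquad\mbox{for all }p\geq1 .
\end{equation}
Under a weak hypothesis which makes the heat kernels bounded, (\ref{ecrit}) also characterizes their continuity. If $\log f$ is concave in $\log r$, the threshold lies at $f(r)=\exp(-(\log 1/r)^{1+o(1)})$. For Kusuoka--Stroock operators (\ref{ecrit}) is still necessary, and the same condition on $G$ is sufficient.

The cause of the discontinuity can be described informally. When $f$ is very flat, the size of the $y$-coordinate of the diffusion records the largest value that $|x|$ has reached. Coefficients which depend on $y$ can read this record and pull $x$ back to a prescribed point of the corresponding sphere. If (\ref{ecrit}) fails, the probabilities of escape at successive scales are summable. Two paths which start arbitrarily near the origin can then be kept in separate channels.

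\smallskip

Robinson and Sikora \cite{RS1} studied the case $k=0$ with power-like $f$, and they allowed a further power degeneracy in the $x$-directions. They proved Gaussian upper bounds. They also showed that the kernel is discontinuous when $n=1$ and the further degeneracy splits the space in two. In \cite{RS2} they proved H\"older continuity for $n\geq2$. That theorem, like those of \cite{FL} \cite{FS} \cite{SW}, rests on volume doubling, which fails once $f$ vanishes to infinite order.

The smooth model operators remain regular far beyond this point. They are hypoelliptic whenever $k=0$ \cite{Fed} \cite{Koh}. For $n=k=m=1$ they are hypoelliptic exactly when $r\log f(r)\to0$ \cite{KuS}. The corresponding theory for measurable coefficients is due to Korobenko, Rios, Sawyer and Shen \cite{KRSS}, who take $n=m=1$ and impose structural conditions on $f$. They prove local boundedness for $f(r)=\exp(-r^{-\sigma})$ with $\sigma<1$, which is sharp if $k\geq1$. They obtain continuity only for $f(r)\geq r^{(\log\log\log1/r)^\sigma}$ with $\sigma<1$. In the plane Korobenko and Sawyer \cite{KoS} removed this restriction on the rate of vanishing. In higher dimensions we know of no earlier bounded discontinuous solution in these classes. Discontinuous solutions of non-uniformly elliptic equations of a different kind were found by Zhong \cite{Zho} and Guerra \cite{Gue}. Lyons \cite{Lyo} found a related instability of the Liouville property under bounded changes of metric.

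\section{Preliminaries}\label{S2}

All functions are real valued. Set
\[
\Gamma(\varphi)=|\nabla_x\varphi|^2+|\nabla_z\varphi|^2+f(|x|)^2|\nabla_y\varphi|^2,\qquad
\ce(\varphi)=\int\Gamma(\varphi),
\]
and $h(\varphi)=\int\nabla\varphi\cdot C\nabla\varphi$. The domain $D(h)$ consists of the $\varphi\in L_2(\R^d)$ whose distributional derivatives $\nabla_x\varphi$, $\nabla_z\varphi$ and $\nabla_y(f\varphi)$ lie in $L_2$. The form is closed. Mollification in $y$ shows that $W^{1,2}$, and hence $C_c^\infty$, is a core. So $h$ is a regular, strongly local Dirichlet form \cite{FOT}. We denote its operator by $H$ and its semigroup by $S_t=e^{-tH}$.

A function $u$ which is locally in $D(h)$ on an open set $\Omega$ is a \emph{subsolution} if $h(u,\varphi)\leq0$ for all non-negative $\varphi\in D(h)$ with compact support in $\Omega$. It is a \emph{solution} if $u$ and $-u$ are subsolutions.

Off the set $\{x=0\}$ the operator is locally strongly elliptic. There we use the classical local maximum estimate, the Harnack inequality, and interior and boundary continuity (\cite{GT}, Theorems 8.17, 8.20, 8.24 and 8.27). In particular solutions are always taken to be continuous on $\{x\neq0\}$.

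Two standard estimates hold across $\{x=0\}$. Let $u$ be a subsolution, $c\in\R$ and $w=(u-c)_+$. If $\chi$ is Lipschitz and $\chi w$ has compact support in $\Omega$, then testing with $\chi^2w$ gives
\begin{equation}\label{ecac}
\ce(\chi w)\leq\Lambda^2\int w^2\,\Gamma(\chi).
\end{equation}
If $u\geq c>0$ is a solution and $\chi$ has compact support in $\Omega$, then testing with $\chi^2/u$ gives
\begin{equation}\label{elog}
\int\chi^2\,\Gamma(\log u)\leq4\Lambda^2\int\Gamma(\chi).
\end{equation}

To treat the two types of operator together, put
\[
M=A\ \mbox{ if }k=0,\qquad M=G\ \mbox{ if }k\geq1,\qquad Z(r)=1-\log M(r)\geq1 .
\]
Then $Z$ is finite if $k=0$ or if $\log f$ is integrable at zero. Further put
\[
F(r)=\int_0^rf=rf(r)A(r),\qquad Q_r=\{|x|<r,\ |z|<r,\ |y|<F(r)\}.
\]
Conditions on $z$ are void if $k=0$. Call $r$ \emph{regular} if $f\big(r(1-A(r)/2)\big)\geq f(r)/8$.

\begin{lemma}\label{lreg}
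Let $r>0$.

\noindent{\bf I.} If $r(1-A(r)/2)\leq s\leq r$, then $A(s)\geq A(r)f(r)/(2f(s))\geq A(r)/2$.

\noindent{\bf II.} There is a regular $s\in[r/2,r]$ with $Z(s)\leq2Z(r)$.
\end{lemma}

\begin{proof}
In the first statement $F(r)-F(s)\leq(r-s)f(r)\leq F(r)/2$. Hence $A(s)\geq F(r)/(2rf(s))$, which is the claim.

For the second, set $r_0=r$ and $r_{i+1}=r_i(1-A(r_i)/2)$ as long as $r_i$ is not regular. Then $A(r_{i+1})\geq4A(r_i)$ by the first statement. Since $A\leq1$, the process stops at a regular $s=r_l$, and $\sum_{i<l}A(r_i)\leq1/3$. Thus $s\geq5r/6$ and $A(s)\geq A(r)$. Finally
\[
-\log G(s)=s^{-1}\int_0^s\log(f(s)/f)\leq-(r/s)\log G(r).\qedhere
\]
\end{proof}

The class (\ref{e1.1}) is invariant under translations in $z$ and $y$. So it is enough to study solutions near the origin. By \emph{scaling at $r$} we mean the substitution $(x,z,y)\mapsto(rx,rz,rf(r)y)$. It preserves $\Lambda$ and replaces $f$ by $f(r\,\cdot)/f(r)$. The values of $A$ and $G$ at $r$, and the regularity of $r$, are transferred to the radius $1$.

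We say that $f$ is \emph{normalized} if $f(1)=1$ and $Z(1)<\infty$. We then write
\[
\varepsilon=A(1)=F(1),\qquad Z=Z(1),\qquad\psi=\max(|y|/\varepsilon,\,|z|).
\]
Since $G\leq A$ and $f$ is monotone,
\begin{equation}\label{enorm}
\varepsilon^{-1}\leq e^{Z-1},\qquad f(s)\leq\min\big(1,\,\varepsilon/(1-s)\big)\quad\mbox{for }s<1 .
\end{equation}
In the unscaled variables the set $\{|x|<1,\ \psi<L\}$ is
\begin{equation}\label{ebox}
\{|x|<r,\ |z|<Lr,\ |y|<LF(r)\}.
\end{equation}
For $L\geq1$ this lies in $Q_{Lr}$, because $F$ is convex.

In Sections~\ref{S3}--\ref{S5} the constants $a$, $a_0$, $b$, $b'$ and $p$ depend only on $\Lambda$ and the dimensions. They never depend on $f$. The value of $a$ may change from line to line.

\section{Nash and Hardy estimates}\label{S3}

We need two substitutes for the Sobolev inequality. Let $V(r)=r^df(r)^m$.

\begin{lemma}\label{lnash}
There is an $a_0\geq1$ such that
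\[
\|\varphi\|_2^2\leq a_0\,r^2\,\ce(\varphi)+a_0\,V(r)^{-1}\|\varphi\|_1^2
\]
for all $r>0$ and $\varphi\in D(h)\cap L_1$.
\end{lemma}

\begin{proof}
By scaling assume $r=1=f(1)$. Tile $\R^d$ by cubes of diameter one. On each cube $Q$ which meets $\{|x|\geq2\}$ one has $|\nabla\varphi|^2\leq\Gamma(\varphi)$. So the Poincar\'e inequality gives $\int_Q\varphi^2\leq a\int_Q\Gamma(\varphi)+a(\int_Q|\varphi|)^2$. Sum over these cubes. The remaining region is covered by the elementary inequality
\[
\int_{|x|<2}\varphi^2\leq a\int_{|x|<3}|\nabla_x\varphi|^2+a\int_{2<|x|<3}\varphi^2 .\qedhere
\]
\end{proof}

The second estimate carries the weight $\Gamma(\psi)$. If $k=0$ this weight vanishes together with $f$, which is why no lower bound on $f$ is needed in that case.

\begin{prop}\label{pfk}
Let $f$ be normalized and let $\varphi\in D(h)$ have compact support in $\{|x|<1\}$. Then
\begin{equation}\label{ehardy}
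\|\varphi\|_2^2\leq4\,\ce(\varphi),\qquad\int\Gamma(\psi)\,\varphi^2\leq16\,\ce(\varphi).
\end{equation}
Moreover, there is a non-increasing function $\ell$ on $(0,\infty)$, independent of $\varphi$, with $\ell(\tau)\geq e^{-\tau}$ and $\int_0^\infty\ell\leq aZ$, such that
\begin{equation}\label{efk}
\int\Gamma(\psi)\,\varphi^2\leq\ell(\tau)^2\,\ce(\varphi)\qquad\mbox{if }\ |\{\varphi\neq0\}|\leq e^{-\tau}.
\end{equation}
\end{prop}

\begin{proof}
Hardy's inequality on the unit ball of $\R^n$ (see \cite{Dav}) gives $\int(1-|x|)^{-2}\varphi^2\leq4\,\ce(\varphi)$. Hence $\|\varphi\|_2^2\leq4\,\ce(\varphi)$ and, by (\ref{enorm}), $\|f\varphi\|_2^2\leq4\varepsilon^2\ce(\varphi)$. Now $\Gamma(\psi)=f^2/\varepsilon^2$ if $k=0$, and $\Gamma(\psi)\leq f^2/\varepsilon^2+1$ in general. This proves (\ref{ehardy}).

Next let $\varphi$ be smooth. From every point, and parallel to every coordinate axis, there runs a half-line along which $|x|$ does not decrease. Since $f$ is monotone,
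\[
f^2\varphi^2\leq2\int_\R f^2\,|\varphi\,\partial_i\varphi|\,d\xi_i\qquad(i=1,\ldots,d).
\]
The product inequality of Gagliardo, applied as in the proof of the Sobolev inequality (\cite{GT}, Theorem 7.10), yields
\[
\|f^2\varphi^2\|_{d/(d-1)}\leq2\prod_{i=1}^d\|f^2\varphi\,\partial_i\varphi\|_1^{1/d}\leq2\,\|f\varphi\|_2\,\ce(\varphi)^{1/2}.
\]
The last step uses $f\leq1$ on the support of $\varphi$. The bound extends to general $\varphi$ by approximation.

Now assume $|\{\varphi\neq0\}|\leq e^{-\tau}$. H\"older's inequality gives $\|f\varphi\|_2\leq2e^{-\tau/d}\ce(\varphi)^{1/2}$. Thus $\varepsilon^{-1}\|f\varphi\|_2\leq\ell_1(\tau)\,\ce(\varphi)^{1/2}$, where
\[
\ell_1(\tau)=2\min(1,\,\varepsilon^{-1}e^{-\tau/d}),\qquad\int_0^\infty\ell_1=2d\,(1-\log\varepsilon)\leq2dZ .
\]
If $k=0$, take $\ell(\tau)=\ell_1(\tau)+e^{-\tau}$.

If $k\geq1$, let $r(\tau)=\sup\{r\leq1:V(r)<2a_0e^{-\tau}\}$. When $r(\tau)<1$, Lemma~\ref{lnash} and the bound $\|\varphi\|_1^2\leq e^{-\tau}\|\varphi\|_2^2$ give $\|\varphi\|_2^2\leq2a_0r(\tau)^2\ce(\varphi)$. When $r(\tau)=1$ we use (\ref{ehardy}). So we may take $\ell(\tau)=\ell_1(\tau)+2a_0^{1/2}r(\tau)+e^{-\tau}$. Finally
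\[
\int_0^\infty r(\tau)\,d\tau=\int_0^1\log\frac{2a_0}{V(r)}\,dr=\log(2a_0)+d+m(Z-1).\qedhere
\]
\end{proof}

\section{Local bounds}\label{S4}

\begin{thm}\label{tbdd}
If $k=0$, or if $\log f$ is integrable at zero, then every solution is locally bounded.
\end{thm}

The theorem follows from a Phragm\'en--Lindel\"of estimate in a tube. We use De Giorgi's iteration, with cut-offs only in the directions along the tube.

\begin{prop}\label{ptube}
Let $f$ be normalized, $0<r<1$, $L>0$ and $q\geq0$. Let $u$ be a solution in a neighbourhood of $T=\{|x|\leq r,\ \psi\leq L\}$. Assume that $u<0$ on $T\cap\{|x|=r\}$ and that $\int_Tu_+^2\leq e^q$. Then $u\leq1$ almost everywhere on $T\cap\{\psi<L-a(Z+q)\}$.
\end{prop}

\begin{proof}
For $c\geq0$ let $w=(u-c)_+$ on $T$ and $w=0$ elsewhere. For $\lambda\leq L$ set
\[
I_c(\lambda)=\int_{\psi<\lambda}w^2,\qquad E_c(\lambda)=\int_{\psi<\lambda}\Gamma(\psi)\,w^2\leq e^{2Z}I_c(\lambda).
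\]
Let $\chi$ be a Lipschitz function of $\psi$ which vanishes for $\psi\geq\lambda$. Since $u<0$ near $T\cap\{|x|=r\}$, one has $\chi w\in D(h)$ and (\ref{ecac}) holds.

Suppose the number $\ell>0$ satisfies $\int\Gamma(\psi)(\chi w)^2\leq\ell^2\ce(\chi w)$ for all such $\chi$. Let $\chi$ fall linearly from $1$ to $0$ as $\psi$ goes from $\lambda-2\Lambda\ell$ to $\lambda$. Then $\ce(\chi w)\leq E_c(\lambda)/(4\ell^2)$ by (\ref{ecac}). Together with (\ref{ehardy}) this gives
\[
E_c(\lambda-2\Lambda\ell)\leq E_c(\lambda)/4,\qquad I_c(\lambda-2\Lambda\ell)\leq\ell^{-2}E_c(\lambda).
\]
The same $\ell$ serves for all smaller values of $\lambda$. Given $\nu\geq1$, use the first inequality $\lceil\nu\rceil$ times and the second once. One obtains
\begin{equation}\label{edecay}
I_c(\lambda-6\Lambda\ell\nu)\leq\ell^{-2}e^{2Z-\nu}I_c(\lambda).
\end{equation}

Set $\tau_j=2^jZ$ and $c_j=1-2^{-j}$, and define
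\[
\lambda_0=L-24\Lambda(q+6Z),\qquad\lambda_{j+1}=\lambda_j-48\Lambda\,\tau_j\,\ell(\tau_j).
\]
We claim that $I_{c_j}(\lambda_j)\leq e^{-4\tau_j}$. For $j=0$ this follows from (\ref{edecay}) with $\ell=4$ and $\nu=q+6Z$.

Assume the claim for $j$. Then the part of $T\cap\{\psi<\lambda_j\}$ where $u>c_{j+1}$ has measure at most $4^{j+1}e^{-4\tau_j}\leq e^{-\tau_j}$. By (\ref{efk}) we may apply (\ref{edecay}) with $c=c_{j+1}$, $\ell=\ell(\tau_j)\geq e^{-\tau_j}$ and $\nu=8\tau_j$. Therefore
\[
I_{c_{j+1}}(\lambda_{j+1})\leq e^{2\tau_j+2Z-12\tau_j}\leq e^{-4\tau_{j+1}} .
\]
This proves the claim. Since $\sum_j\tau_j\ell(\tau_j)\leq2\int_0^\infty\ell\leq aZ$, the proposition follows on letting $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tbdd}]
Let $u$ be a solution near the origin. Put $L=(a+1)Z(r)$, with $a$ as in Proposition~\ref{ptube}. The sets (\ref{ebox}) shrink to the origin as $r\to0$. Indeed, if $k=0$ then $Z(r)F(r)\leq rf(r)$, because $A(1-\log A)\leq1$. If $k\geq1$ then $rZ(r)=r+\int_0^r\log(f(r)/f)\to0$.

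Fix a small $r$ and scale at $r$. The solution is continuous on the compact set $\{|x|=1/2,\ \psi\leq L\}$, so $u<c$ there for some $c$. Apply Proposition~\ref{ptube}, with $q=0$, to a small positive multiple of $u-c$. It follows that $u$ is bounded above near the origin. The same applies to $-u$.
\end{proof}

\section{Oscillation estimates}\label{S5}

We now prove an estimate of Wiener type. Here $\osc$ denotes the essential oscillation.

\begin{thm}\label{tosc}
There are $a,p\geq1$ such that every bounded solution $u$ in $Q_R$ satisfies
\begin{equation}\label{eosc}
\Big(\int_r^RM(s)^p\,\frac{ds}{s}\Big)\osc_{Q_{r/4}}u\leq a\,\osc_{Q_R}u\qquad(0<r<R).
\end{equation}
Consequently, if $\int_0^1M(s)^p\,ds/s=\infty$, then every solution is continuous.
\end{thm}

At a regular radius the operator is strongly elliptic on a shell of relative width $\varepsilon$. A chain of Harnack inequalities around this shell would cost a factor $e^{a/\varepsilon}$. We obtain a power of $1/\varepsilon$ by passing through the degenerate interior instead. There only averages of $\log u$ are compared, in the manner of Moser \cite{Mos}.

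\begin{lemma}\label{lshell}
Let $f$ be normalized, let the radius $1$ be regular and let $L\geq1$. Set $\Sigma=\{|x|=1-\varepsilon/4,\ \psi\leq L\}$. If $u\geq0$ is a solution in $\{|x|<1,\ \psi<L+3\}$, then
\[
\max_\Sigma u\leq e^{a(Z+L)}\min_\Sigma u .
\]
\end{lemma}

\begin{proof}
By adding a small constant we may assume $u\geq c>0$. For $P=(x,z)$ with $|x|<1$ and $|z|\leq L$, let $B_P\subset\R^{n+k}$ be the ball with centre $P$ and radius $\varrho=(1-|x|)/4$. Let $Y=\{|y|<\varepsilon\}$, and let $w(P)$ be the mean of $\log u$ over $B_P\times Y$.

On $3B_P$ one has $f\leq\varepsilon/\varrho$, by (\ref{enorm}). So there is a cut-off $\chi$ which equals one on $2B_P\times Y$, vanishes outside $3B_P\times2Y$ and satisfies $\Gamma(\chi)\leq2\varrho^{-2}$. By (\ref{elog}), the mean of $|\nabla_{x,z}\log u|^2$ over $2B_P\times Y$ is at most $a\varrho^{-2}$.

If $|P'-P|\leq\varrho/2$, then $B_{P'}\subset2B_P$ and the two radii are comparable. The Poincar\'e inequality in the variables $(x,z)$ therefore gives $|w(P)-w(P')|\leq a$.

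Now let $(P,y)\in\Sigma$. One can move from $P$ radially to $(0,z)$ in at most $a(1-\log\varepsilon)\leq aZ$ such steps, and from there to $(0,0)$ in at most $aL$ steps. Hence $|w(P)-w(0)|\leq a(Z+L)$.

On the shell $1-\varepsilon/2<|x|<1$ one has $1/8\leq f\leq1$. So the classical Harnack inequality holds there on balls of radius $\varepsilon/8$, with a uniform constant. The point $(P,y)$ is joined to each point of $B_P\times Y$ by a chain of at most $aL$ such balls. Hence $|\log u(P,y)-w(P)|\leq aL$. Thus $|\log u-w(0)|\leq a(Z+L)$ on $\Sigma$.
\end{proof}

\begin{lemma}\label{lstep}
There is a $b\geq1$ with the following property. If $r$ is regular, $Z=Z(r)<\infty$ and $u$ is a bounded solution in $Q_{bZr}$, then
\[
\osc_{Q_{r/2}}u\leq(1-e^{-bZ})\osc_{Q_{bZr}}u .
\]
\end{lemma}

\begin{proof}
Assume $0\leq u\leq1$ on $Q_{bZr}$ and scale at $r$. Let $L=b'Z$, where $b'\geq1$ is chosen below and $b\geq b'+3$. Replacing $u$ by $1-u$ if necessary, we may assume that $u\geq1/2$ at some point of $\Sigma$. Lemma~\ref{lshell} then gives $u>\gamma$ on $\Sigma$, with $\gamma=e^{-a(Z+L)}/4$.

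The solution $v=2(1-u/\gamma)$ is negative on $\Sigma$ and is at most $2$. So it satisfies the hypotheses of Proposition~\ref{ptube} in the tube of radius $1-\varepsilon/4$, with $q=a\log(2L)$. Choose $b'$ so large that the number $L-a(Z+q)$ in that proposition is at least one for all $Z\geq1$. Then $v\leq1$, that is $u\geq\gamma/2$, on $\{|x|<3/4,\ \psi<1\}$. This set contains the scaled copy of $Q_{r/2}$. Finally $\gamma/2\geq e^{-bZ}$ if $b$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tosc}]
We may assume $Z$ is finite, since otherwise $M=0$. Define the non-decreasing function $\omega$ by $\omega(s)=\osc_{Q_s}u$ for $s\leq R$ and $\omega(s)=2\omega(R)$ for $s>R$. For $s\leq R$ one has
\[
e^{-2bZ(s)}\,\omega(s/4)\leq\omega\big(2bZ(s)s\big)-\omega(s/4).
\]
This follows from Lemma~\ref{lreg}.II and Lemma~\ref{lstep} if $2bZ(s)s\leq R$. Otherwise it is trivial.

Put $p=2b+1$. Multiply by $e^{-Z(s)}$ and integrate, splitting the range according to the integer part $i$ of $Z(s)$. This gives
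\begin{align*}
\int_0^Re^{-pZ(s)}\omega(s/4)\,\frac{ds}{s}
&\leq\sum_{i\geq1}e^{-i}\int_0^\infty\big(\omega(2b(i+1)s)-\omega(s/4)\big)\,\frac{ds}{s}\\
&\leq2\,\omega(R)\sum_{i\geq1}e^{-i}\log(8b(i+1)).
\end{align*}
Since $M=e^{1-Z}$, the estimate (\ref{eosc}) follows.

Suppose the integral diverges. Then $Z$ is finite, so every solution is locally bounded by Theorem~\ref{tbdd}. By (\ref{eosc}) its essential oscillation vanishes at each point of $\{x=0\}$. It is continuous elsewhere, so it has a continuous representative.
\end{proof}

\section{A discontinuous example}\label{S6}

\begin{thm}\label{tex}
Let $N=n+k\geq2$, and assume $\int_0^1A(r)^p\,dr/r<\infty$ for some $p\geq1$. Then there are a matrix $C\sim C_f$ and a bounded solution near the origin which has no continuous representative.
\end{thm}

The proof rests on the following trapping property. Let $e_1$ be the unit vector along the $x_1$-axis.

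\begin{prop}\label{ptrap}
Under the same hypotheses there are $s_0\in(0,1)$, a matrix $C\sim C_f$, bounded open sets $U_\pm\subset\{\pm x_1>0\}$ and compact sets $E_\pm\subset\partial U_\pm\cap\{\pm x_1>0\}$ with the following properties.

\noindent{\bf I.} $\overline{U}_\pm\setminus\{0\}\subset\{\pm x_1>0\}$, and $\pm re_1\in U_\pm$ for $0<r<s_0$.

\noindent{\bf II.} If $u$ is a subsolution in $U_\pm$ which is continuous on $\overline U_\pm\setminus\{0\}$, and $0\leq u\leq1$, then
\[
u(\pm re_1)\leq\max_{E_\pm}u+1/4\qquad(0<r<s_0).
\]
\end{prop}

\begin{proof}
We construct a barrier $W$ together with its flux $J$, and only then choose $C$ so that $C\nabla W=J$. This way of producing coefficients is familiar from the theory of quasiharmonic fields \cite{IS}. Fix
\[
q=p+2,\qquad\kappa=q+N,\qquad B=8(2\kappa+1).
\]
A further constant $b\geq1$, depending only on $q$ and $N$, is chosen in Step~4.

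\smallskip\noindent{\bf Step 1}\ (The core width.)
Let $A_j$ be the supremum of $A$ over $[2^{-j-1},2^{-j+1}]$. By Lemma~\ref{lreg}.I one has $\int_{r/2}^rA(s)^p\,ds/s\geq(A(r)/2)^{p+1}$. Hence $\sum_{j\geq0}A_j^{q-1}<\infty$.

Define $\delta$ on $(0,1]$ by $\delta(2^{-j})=b\,2^{-j}A_j$ and linear interpolation. On $[2^{-j-1},2^{-j}]$ the ratio $\delta(s)/s$ lies between $bA_j$ and $bA_{j+1}$, and $\delta'=b(2A_j-A_{j+1})$. Therefore
\begin{equation}\label{edelta}
\delta(s)\geq b\,sA(s),\qquad\lim_{s\to0}\frac{\delta(s)}{s}=0,\qquad\int_0^1\Big(\frac{\delta(s)}{s}\Big)^{q-1}\frac{ds}{s}<\infty ,
\end{equation}
and $\delta'(s)\to0$ as $s\to0$. Set
\[
T(s)=2qB^{q-1}\int_s^{s_0}\Big(\frac{\delta(t)}{t}\Big)^{q-1}\frac{dt}{t}.
\]
Choose $s_0$ so small that, on $(0,s_0]$, one has $|\delta'|\leq1$ and
\begin{equation}\label{esmall}
(\delta(s)/s)^q+T(s)\leq4^{-q-1}.
\end{equation}

\smallskip\noindent{\bf Step 2}\ (Coordinates.)
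Let $r=|x|$ and $\zeta=(x_2,\ldots,x_n,z)\in\R^{N-1}$. The map $(x,z)\mapsto(r,\zeta)$ is a diffeomorphism of $\{x_1>0,\ |\zeta|<|x|/3\}$ onto $\{|\zeta|<r/3\}$. Its derivative and the inverse derivative are bounded. So a form whose coefficients in the variables $(r,\zeta,y)$ are equivalent to $I_N\oplus f(r)^2I_m$ pulls back to a form with $C\sim C_f$. In Steps 2--5 we work in the new variables, with Lebesgue measure, and interpret $C_f$ and $\Gamma$ accordingly.

Define $\sigma$ and $s\geq r$ by
\[
\sigma=F(s)=\big(F(r)^2+|y|^2\big)^{1/2}.
\]
The function $s$ is the record described in the introduction. It is $C^1$ for $r>0$. If $\lambda=\partial_rs$, then
\begin{equation}\label{es}
0\leq\lambda\leq\Gamma(s)^{1/2}=f(r)/f(s)\leq1 .
\end{equation}
Since $f(r)(s-r)\leq F(s)=sf(s)A(s)$, it follows from (\ref{edelta}) that
\begin{equation}\label{elam}
\lambda\,(s-r)\leq\delta(s),\qquad\frac{\lambda}{\delta(s)}\leq\frac{f(r)}{b\,\sigma}.
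\end{equation}
Next set
\[
X=(s+\delta(s)-r,\ \zeta)\in\R^N,\qquad\rho=|X|\geq\delta(s),\qquad\theta=(\theta_0,\theta')=X/\rho ,
\]
and define
\[
U=\{r>0,\ s<s_0,\ \rho<s/4\},\qquad E=\overline U\cap\{s=s_0\}.
\]
On $U$ one has $r>3s/4$, $|\zeta|<r/3$ and $0<\theta_0\leq1$. All calculations below take place on $U$.

\smallskip\noindent{\bf Step 3}\ (The barrier.)
Let
\[
W=(\rho/s)^q+T(s),\qquad\mu=\rho^{q-1}s^{-q}.
\]
Then $W$ is locally Lipschitz and
\[
\nabla W=q\mu\,\big((-\theta_0,\theta',0)+\beta\,\nabla s\big),\qquad
\beta=(1+\delta')\theta_0-\frac{\rho}{s}-2\Big(\frac{B\delta}{\rho}\Big)^{q-1}.
\]
By (\ref{es}) there is an $a_1$, depending only on $q$ and $N$, such that
\begin{equation}\label{egrad}
\Gamma(W)^{1/2}\leq a_1\mu,\qquad\Gamma(\mu)^{1/2}\leq a_1\mu/\rho .
\end{equation}
If $\rho\leq B\delta$, then $\beta\leq0$. If $\rho>B\delta$, then (\ref{elam}) gives
\[
\beta\lambda\leq2\lambda\theta_0=2\lambda(s-r+\delta)/\rho\leq4\delta/\rho .
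\]
So in both cases
\begin{equation}\label{ebeta}
\beta\lambda\leq4/B .
\end{equation}

\smallskip\noindent{\bf Step 4}\ (The flux.)
Let $e_0=(1,0)\in\R^N$. On the unit sphere define
\[
v=(v_0,v')=\theta+\kappa\,(2-\theta_0)(e_0-\theta_0\theta).
\]
Then $v\cdot\theta=1$, and $0\leq v_0\leq2\kappa+1$ when $\theta_0\geq0$. The field $e_0-\theta_0\theta$ is the spherical gradient of $\theta_0$. So the spherical divergence of $(2-\theta_0)(e_0-\theta_0\theta)$ is
\[
-(N-1)\,\theta_0(2-\theta_0)-(1-\theta_0^2).
\]
This is at most $-1$ for $\theta_0\in[0,1]$, because $N\geq2$. Hence
\begin{equation}\label{edivX}
\divv_X(\rho^{q-1}v)\leq(q+N-2-\kappa)\,\rho^{q-2}=-2\rho^{q-2}.
\end{equation}

Put $J_1=\mu\,(-v_0,v',0)$. By (\ref{ebeta}) and the choice of $B$,
\[
J_1\cdot\nabla W=q\mu^2(1-\beta\lambda v_0)\geq q\mu^2/2 .
\]
If $s$ is held fixed, the divergence of $J_1$ equals $s^{-q}\divv_X(\rho^{q-1}v)$. The dependence of $s$ on $r$ adds the term $-\lambda\,\partial_s(\mu v_0)$, where the derivative is taken at fixed $(r,\zeta)$. Since $|\delta'|\leq1$ and $\rho\leq s$, one has $|\partial_s(\mu v_0)|\leq a_2\mu/\rho$, with $a_2$ depending only on $q$ and $N$. Thus (\ref{edivX}) and (\ref{elam}) give
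\[
\divv J_1\leq-\frac{2\mu}{\rho}+\frac{a_2}{b}\,\frac{\mu f(r)}{\sigma}.
\]

To absorb the last term we use the field
\[
Y=\sigma^{-1}\big(F(r),\,0,\,f(r)\,y\big).
\]
Direct calculation gives $Y\cdot C_f^{-1}Y=1$ and $\divv Y=mf(r)/\sigma$. No derivative of $f$ occurs here. Let $\eta=1/(4a_1)$ and $b=\max(1,a_2/\eta)$, and set
\[
J=J_1-\eta\,\mu\,Y .
\]
Then (\ref{egrad}) gives, in the sense of distributions,
\[
\divv J\leq-\frac{2\mu}{\rho}+\Big(\frac{a_2}{b}-\eta m\Big)\frac{\mu f(r)}{\sigma}+\frac{\mu}{4\rho}\leq0 .
\]
It also gives $J\cdot\nabla W\geq(q/2-1/4)\mu^2\geq\mu^2$.

\smallskip\noindent{\bf Step 5}\ (The coefficients.)
The vectors $P=\mu^{-1}C_f^{1/2}\nabla W$ and $Q=\mu^{-1}C_f^{-1/2}J$ are uniformly bounded, and $P\cdot Q\geq1$. The symmetric matrix
\[
\widetilde C=I-\frac{P\otimes P}{|P|^2}+\frac{Q\otimes Q}{P\cdot Q}
\]
is positive definite and maps $P$ to $Q$. It depends continuously on $(P,Q)$, and this pair ranges in a compact subset of $\{P\cdot Q>0\}$. So its eigenvalues are uniformly bounded above and away from zero.

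Therefore $C=C_f^{1/2}\widetilde C\,C_f^{1/2}$ satisfies $C\sim C_f$ and $C\nabla W=J$. In particular $-W$ is a subsolution in $U$.

Let $U_+$ and $E_+$ be the sets $U$ and $E$ in the original variables, and give $U_+$ the pulled back coefficients. Define $U_-$, $E_-$ and the coefficients on $U_-$ by the reflection $x_1\mapsto-x_1$. Put $C=C_f$ elsewhere. On the axis $\zeta=0$, $y=0$ one has $s=r$ and $\rho=\delta(s)$. So (\ref{esmall}) shows that the segment $0<r<s_0$ lies in $U$, and that $4^qW\leq1/4$ on it. As $r\geq3s/4$ on $\overline U$, Statement~I follows.

\smallskip\noindent{\bf Step 6}\ (Comparison.)
By symmetry it suffices to treat $U_+$. Let $c>\max_{E_+}u$. The subsolution $w=u-c-4^qW$ is negative on $\partial U_+\setminus\{0\}$, since $4^qW\geq1$ where $\rho=s/4$.

Let $\chi_\tau$ rise linearly from $0$ to $1$ as $s$ goes from $\tau$ to $2\tau$. Then $\chi_\tau w_+$ has compact support in $U_+$. Hardy's inequality, (\ref{ecac}) and (\ref{es}) give
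\[
\|\chi_\tau w_+\|_2^2\leq4\,\ce(\chi_\tau w_+)\leq4\Lambda^2\tau^{-2}\,|U_+\cap\{s<2\tau\}|\leq a\,\tau^{N-2}F(2\tau)^m .
\]
The right side tends to zero with $\tau$. Hence $w\leq0$ on $U_+$, and Statement~II follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tex}]
The open set
\[
\Omega=\{F(|x|)^2+|y|^2<F(s_0)^2,\ |z|<s_0\}
\]
contains the origin and $U_\pm$, and $E_\pm\subset\partial\Omega$. Choose $g\in C_c^\infty(\R^d)$ with $0\leq g\leq1$, $g=0$ on $E_+$ and $g=1$ on $E_-$.

Let $D_0$ be the closure of $C_c^\infty(\Omega)$ in $D(h)$. By Hardy's inequality $h$ is coercive on $D_0$, so it has a unique minimizer $u$ on $g+D_0$. This is a solution in $\Omega$, and $0\leq u\leq1$ by truncation.

Near $E_\pm$ the boundary is $C^1$ and the operator is strongly elliptic. So $u$ attains its boundary values continuously there. Apply Proposition~\ref{ptrap} to $u$ on $U_+$ and to $1-u$ on $U_-$. It gives $u(re_1)\leq1/4$ and $u(-re_1)\geq3/4$ for all $r\in(0,s_0)$. Since $u$ is continuous on $\{x\neq0\}$, no representative is continuous at the origin.
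\end{proof}

\section{Kernel bounds and continuity}\label{S7}

We first show that the heat kernel is bounded under the condition
\begin{equation}\label{eultra}
\int_0^1r\,|\log f(r)|\,dr<\infty .
\end{equation}
This allows $f(r)=\exp(-r^{-\sigma})$ for every $\sigma<2$. The argument is Nash's, in the general form given in \cite{Cou}.

\begin{prop}\label{pultra}
Assume $(\ref{eultra})$. Then $S_t$ has a bounded kernel $K_t$ for each $t>0$. More precisely,
\[
0\leq K_t\leq2a_0V(r)^{-1}\qquad\mbox{whenever}\qquad t\geq a\int_0^rs\,\log\frac{V(r)}{V(s)}\,ds .
\]
\end{prop}

\begin{proof}
Let $\varphi\in L_2$ with $\|\varphi\|_1\leq1$, and set $I(t)=\|S_t\varphi\|_2^2$. Lemma~\ref{lnash} gives $I'\leq-I/(a_0\Lambda r^2)$ as long as $I\geq2a_0/V(r)$. So $I$ falls from $2a_0/V(r/2)$ to $2a_0/V(r)$ in time at most $a_0\Lambda r^2\log(V(r)/V(r/2))$. The sum of these times over the radii $2^{-i}r$, $i\geq0$, is at most $a\int_0^rs\log(V(r)/V(s))\,ds$. This tends to zero with $r$, by (\ref{eultra}). Finally $\|S_{2t}\|_{1\to\infty}=\|S_t\|_{1\to2}^2$.
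\end{proof}

We can now prove the main result.

\begin{thm}\label{tmain}
Let $k=0$ and $n\geq2$. The following conditions are equivalent.

\noindent{\bf I.} $\int_0^1A(r)^p\,dr/r=\infty$ for all $p\geq1$.

\noindent{\bf II.} For every $C\sim C_f$, every solution is continuous.

\noindent If $(\ref{eultra})$ holds, they are also equivalent to the next condition.

\noindent{\bf III.} For every $C\sim C_f$ and every $t>0$, the kernel $K_t$ is jointly continuous.

\smallskip
If $k\geq1$, then Condition~I is necessary for II and, given $(\ref{eultra})$, for III. Condition~I with $G$ in place of $A$ is sufficient for both.
\end{thm}

\begin{proof}
The assertions about solutions are Theorems~\ref{tosc} and \ref{tex}. It remains to treat the kernels. The condition on $G$ implies (\ref{eultra}), so we assume (\ref{eultra}) throughout.

First suppose that $\int_0^1M(r)^p\,dr/r=\infty$ for all $p$. Fix $t>0$ and consider the functions $u=S_t\varphi$ with $\|\varphi\|_2\leq1$. Proposition~\ref{pultra} and spectral theory give a uniform bound $\|u\|_\infty+\|Hu\|_\infty\leq a_t$. So this family is locally equicontinuous on $\{x\neq0\}$. We show that it is also equicontinuous at the origin.

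Given $\tau>0$, choose $R$ so small that $\|K_\tau\|_\infty|Q_R|\leq1/2$. Let $H_R$ be the operator on $Q_R$ with Dirichlet boundary conditions. Its semigroup is positive and dominated by $S$, so $\|e^{-\tau H_R}\|_{\infty\to\infty}\leq1/2$. Hence $\|H_R^{-1}\|_{\infty\to\infty}\leq2\tau$.

Thus $w=H_R^{-1}(Hu|_{Q_R})$ satisfies $\|w\|_\infty\leq2\tau a_t$, and $u-w$ is a uniformly bounded solution in $Q_R$. Theorem~\ref{tosc} now gives
\[
\limsup_{r\to0}\ \sup_u\ \osc_{Q_r}u\leq4\tau a_t .
\]
Since $\tau$ is arbitrary, the family is equicontinuous at the origin. The same argument applies at every point of $\{x=0\}$.

It follows that $(S_t\varphi)(\xi)=(k_t(\xi),\varphi)$, where $\xi\mapsto k_t(\xi)\in L_2$ is norm continuous. Therefore $K_{2t}(\xi;\xi')=(k_t(\xi),k_t(\xi'))$ is jointly continuous.

\smallskip
Conversely, suppose Condition~I fails and take $C$ from Proposition~\ref{ptrap}. Let $\Omega$ be an open ball containing $\overline U_\pm$, and let $g$ be the indicator function of $\Omega\cap\{x_1<0\}$. Set $u_\lambda=\lambda(\lambda I+H)^{-1}g$ for $\lambda>0$.

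Then $0\leq u_\lambda\leq1$ and $Hu_\lambda=\lambda(g-u_\lambda)$. So $u_\lambda$ is continuous on $\{x\neq0\}$. Moreover $u_\lambda$ is a subsolution in $\{x_1>0\}$, and $1-u_\lambda$ is a subsolution in $\Omega\cap\{x_1<0\}$.

As $\lambda\to\infty$ one has $u_\lambda\to g$ in $L_2$. By the local maximum estimate we can therefore fix $\lambda$ with $u_\lambda\leq1/8$ on $E_+$ and $1-u_\lambda\leq1/8$ on $E_-$. Proposition~\ref{ptrap} gives $u_\lambda(re_1)\leq3/8$ and $u_\lambda(-re_1)\geq5/8$ for $r\in(0,s_0)$. So $u_\lambda$ has no continuous representative.

If every $K_t$ were continuous, then every $S_tg$ would be continuous by dominated convergence. The same would then hold for $u_\lambda=\lambda\int_0^\infty e^{-\lambda t}S_tg\,dt$. Hence Condition~III fails.
\end{proof}

This discontinuity has a different origin from the one in \cite{RS1}. For $n\geq2$ the operator is locally strongly elliptic on a connected open set of full measure, so the space does not split into invariant parts.

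\section{Applications}\label{S8}

\subsection{Explicit rates of vanishing}

The criteria can be expressed through the size of $f$. Write $\Phi(l)=-\log f(e^{-l})$. The two positive statements below need no regularity of $f$ beyond the standing assumptions.

\begin{cor}\label{crates}
{\bf I.} Let $k=0$. Suppose that for each $\sigma>0$ there are arbitrarily large $l$ with $\Phi(l)\leq l^{1+\sigma}$. Then all solutions are continuous.

\noindent{\bf II.} Let $k\geq1$. If $\Phi(l)=o(l\log l)$, then all solutions and all heat kernels are continuous.

\noindent{\bf III.} Let $n+k\geq2$ and $\sigma>0$. Suppose that, for large $l$, the function $\Phi$ is convex and $\Phi(l)\geq l^{1+\sigma}$. Then some $C\sim C_f$ has a bounded discontinuous solution.
\end{cor}

\begin{proof}
One has $\int_r^1A(s)^{-1}ds/s=\log(F(1)/F(r))$. If $r=e^{1-l}$, then $F(r)\geq e^{-l-\Phi(l)}$. So Jensen's inequality gives
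\[
\int_r^1A(s)^p\,\frac{ds}{s}\geq\frac{(l-1)^{1+p}}{(\log F(1)+l+\Phi(l))^p}.
\]
Taking $\sigma<1/p$ and using Theorem~\ref{tosc} proves the first statement.

Next, $-\log G(e^{-l})=\int_0^\infty e^{-v}(\Phi(l+v)-\Phi(l))\,dv$. Since $\Phi$ is non-decreasing,
\[
-\int_0^L\log G(e^{-l})\,dl\leq\int_0^\infty ve^{-v}\big(\Phi(L+v)-\Phi(0)\big)\,dv=o(L\log L).
\]
By Jensen's inequality again, $\int_0^LG(e^{-l})^p\,dl\geq L^{1-o(1)}$ for each $p$. The second statement follows from Theorem~\ref{tmain}.

In the third case convexity gives $\Phi(l+v)-\Phi(l)\geq v\,l^\sigma/2$ for large $l$ and all $v\geq0$. Hence
\[
A(e^{-l})=\int_0^\infty e^{-v-\Phi(l+v)+\Phi(l)}\,dv\leq2\,l^{-\sigma},
\]
and Theorem~\ref{tex} applies with any $p>\max(1,1/\sigma)$.
\end{proof}

For convex $\Phi$ the hypotheses on $\Phi$ in the first and third statements are complementary. The table shows, for the usual test families, whether all solutions of all operators with $C\sim C_f$ are continuous. In each row $\sigma>0$.

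\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c}
$f(r)$ for small $r$ & $k=0$, $n\geq2$ & $k\geq1$\\ \hline
$r^{(\log\log\log1/r)^\sigma}$ & yes & yes\\
$r^{(\log\log1/r)^\sigma}$ & yes & yes if $\sigma<1$\\
$r^{(\log1/r)^\sigma}$ & no & no\\
$\exp(-r^{-\sigma})$ & no & no
\end{tabular}
\end{center}

The continuity theorem of \cite{KRSS} corresponds to the first row with $n=m=1$ and $\sigma<1$. The last two rows show that the hypoellipticity theorems of \cite{Koh} and \cite{KuS} have no analogue for measurable coefficients with continuity in place of smoothness.

\subsection{Concluding remarks}

Lemma~\ref{lstep} also gives information in the doubling case. Let $k=0$ and $f(r)=r^\delta$ for $r\leq1$. Then $Z=1+\log(1+\delta)$. Iteration shows that $\osc_{Q_r}u$ decays like a power of $r$ whose exponent is at least $a^{-1}(1+\delta)^{-a}$, with $a$ independent of $\delta$. Thus the exponent deteriorates only polynomially in $\delta$, although the doubling constant grows exponentially.

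Two cases are not settled here. For $k\geq1$ there is a gap between the conditions on $A$ and on $G$. It contains the second row of the table with $\sigma\geq1$. For $n=1$ and $k=0$ we have proved only that (\ref{ecrit}) is sufficient. By \cite{KoS} it is not necessary in the plane.

\end{document}
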